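\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\ii}{\infty}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Blow up at a regularized vortex]{Onsager's mean field equation with a singular source: classification of blow up, with and without concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the mean field theory of Euler flows with a fixed point vortex one meets the equation $-\D v_n=(\e_n^2+|x|^2)^{\al_n}K_ne^{v_n}$, with $\e_n\to0$ and $\al_n\to\al$. Bartolucci, Cosentino and Wu described its blow up profiles for $0<\al<1$ and, in part, for $\al=1$. We classify blow up for every $\al\neq0$ and every total mass. There are four scenarios, which include clusters and towers of bubbles. We estimate each profile up to a bounded error and prove that each scenario occurs. We also find the local masses in the absence of boundary conditions, and decide when the decay exponent of the known profiles can be replaced by its limit. Our construction disproves a conjecture of Lee, Lin, Tarantello and Yang about the limiting planar problem.
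\end{abstract}
\maketitle

\section{Introduction}
Onsager (\cite{On}) explained the coherent vortices of planar turbulence as equilibrium states at negative temperature, and the mean field limit of his model leads to a Liouville type equation (\cite{clmp,K}). Bartolucci, Cosentino and Wu (\cite{BCW1}) have recently added to the model a fixed vortex of strength $\sg$. After the vortex is regularized, the high energy limit requires the blow up analysis of solutions $v_n\in C^2(B_1)\cap C^0(\overline B_1)$ of
\begin{equation}\label{eq}
-\D v_n=f_n:=h_n^{2\al_n}K_ne^{v_n}\ \text{ in }B_1,\qquad \lm_n:=\int_{B_1}f_n\to\lm_\ii<+\ii,
\end{equation}
where $h_n=(\e_n^2+|x|^2)^{1/2}$, $\e_n\to0^+$ and $\al_n\to\al\in\R\setminus\{0\}$. We assume that
\begin{gather}
0\le K_n\to K\ \text{ in }C^0(\overline B_1)\cap C^1_{\rm loc}(B_1),\qquad K(0)>0,\label{K}\\
\sup_{B_1\setminus B_r}v_n\le C_r\quad\forall\, r\in(0,1),\qquad \beta:=\lim_{r\to0}\lim_{n\to\ii}\int_{B_r}f_n>0,\label{bu}\\
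\max_{\partial B_1}v_n-\min_{\partial B_1}v_n\le C.\label{osc}
\end{gather}
The sequences of \cite[Theorems 2.5 and 3.3]{BCW1} satisfy these conditions, since $K(0)>0$ and $\beta>0$ by \cite[Lemma 2.1]{BCW1}. In the vortex model one also has the relation
\begin{equation}\label{cpl}
\al_n=\frac{\sg\lm_n}{4\pi},
\end{equation}
which we assume only where stated. We say that $v_n$ \emph{concentrates} if $v_n\to-\ii$ uniformly outside each $B_r$. In that case $\beta=\lm_\ii$.

For $\e_n=0$ and $\al>-1$, blow up implies concentration and $\beta=8\pi(1+\al)$, see \cite{bm,yy,bt}, and \cite{bclt} for the profiles. For $\e_n>0$ and $-1<\al\le1$, it is proved in \cite{BCW1} that $v_n$ concentrates and that $\beta$ lies between $8\pi$ and $8\pi(1+\al)$. For $0<\al<1$, Theorem 3.3 of that paper lists three possible profiles, (I), (II) and (III). Its proof uses $\lm_\ii<16\pi$ and a ``sup$+C$inf'' inequality (\cite{BCW0}) which is false for $\al>1$. The sequel \cite{BCW2} treats $\al=1$ under the assumption $\al_n\le1$. It leaves open the profiles for $\lm_\ii=8\pi$ and $\lm_\ii=16\pi$, and whether two bubbles can reach the origin at different rates. For $\al>1$ concentration may fail (\cite{det,LT,llty,os}). The related problem of collapsing Dirac sources of integer weights is studied in \cite{llty,lly,T}, but to our knowledge no classification was available for \eqref{eq}.

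\medskip
Our aim is to remove all restrictions on $\al$ and $\lm_\ii$. Let $\cM_\al$ be the set of numbers $\beta$ for which the planar problem
\begin{equation}\label{planar}
\begin{cases}-\D w=(1+|z|^2)^\al e^w\ \text{ in }\R^2,\qquad \int_{\R^2}(1+|z|^2)^\al e^w=\beta,\\
w(z)=-\frac{\beta}{2\pi}\log(1+|z|)+O(1)\end{cases}
\end{equation}
has a solution. For $\al\le1$ it is the open interval with endpoints $8\pi$ and $8\pi(1+\al)^+$. For $\al>1$ the masses of the radial solutions fill an interval $[\bar\rho_\al,8\pi(1+\al))$, see the Appendix. For $s>0$ we put
$$v_n[s](z)=v_n(sz)+2(1+\al_n)\log s+\log K_n(0).$$
We write $a_n\ll b_n$ if $a_n/b_n\to0$, and $a\asymp b$ if $C^{-1}\le a/b\le C$.

\begin{definition}
A sequence $w_n$ \emph{bubbles} in $D$ at a finite, possibly empty, set $Z\subset D$ if $w_n\to-\ii$ locally uniformly in $D\setminus Z$ and $-\D w_n\rightharpoonup8\pi\sum_{z\in Z}\delta_z$ in $D$. We say that $v_n$ has an \emph{$N$-core}, $N\ge0$, if $v_n[\e_n]$ bubbles in $\R^2$ at $N$ distinct points which satisfy
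\begin{equation}\label{bal}
\frac{\al z_j}{1+|z_j|^2}=2\sum_{l\ne j}\frac{z_j-z_l}{|z_j-z_l|^2},\qquad j=1,\dots,N.
\end{equation}
\end{definition}

Multiplying \eqref{bal} by $z_j$ and summing gives $\al\sum_j\frac{|z_j|^2}{1+|z_j|^2}=N(N-1)$. Hence a nonempty core has either $N=1$ and $z_1=0$, or $2\le N<1+\al$. For each such $N$, the centered regular $N$-gon of radius $r_*$ solves \eqref{bal}, where $\al r_*^2=(N-1)(1+r_*^2)$.

\begin{theorem}[Classification]\label{main}
Assume \eqref{eq}--\eqref{osc}. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(A)] $v_n[\e_n]$ converges in $C^2_{\rm loc}(\R^2)$ to a solution of \eqref{planar} with mass $\beta$.
\item[(B)] $v_n$ has an $N$-core, with $N=1$ or $2\le N<1+\al$, and $\beta=8\pi N$.
\item[(C)] $v_n$ has an $N$-core, $0\le2N<1+\al$, and $\beta=8\pi(1+\al-N)$. For some $\e_n\ll s_n\ll1$, the functions $v_n[s_n]+4N\log|z|$ converge in $C^2_{\rm loc}(\R^2\setminus\{0\})$ to a finite mass solution of $-\D U=|z|^{2(\al-2N)}e^U$ in $\R^2$.
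\item[(D)] $\al\in\N$, $v_n$ has an $N$-core, $0\le2N\le\al$, and $\beta=8\pi(1+\al-N)$. For some $\e_n\ll s_n\ll1$, $v_n[s_n]$ bubbles in $\R^2\setminus\{0\}$ at $1+\al-2N$ equally spaced points of the unit circle.
\end{itemize}
Moreover $v_n$ concentrates, except possibly in case {\rm(B)} with $2N<1+\al$.
\end{theorem}

In Theorem \ref{profile} we estimate $v_n$ on the whole of $B_1$, up to $O(1)$, in all four cases. For $0<\al<1$ only (A), (B) with $N=1$ and (C) with $N=0$ remain, and therefore profile (II) of \cite{BCW1} never occurs. For $\al=1$ we obtain the two profiles missing in \cite{BCW2}, without assuming $\al_n\le1$. If two bubbles form in that case, they are asymptotically antipodal, so they reach the origin at the same rate.

No case can be removed from the list, even under \eqref{cpl}.

\begin{theorem}[Sharpness]\label{sharp}
Let $\al\ne0$. Case {\rm(A)} occurs for every solution of \eqref{planar}, and cases {\rm(B), (C), (D)} occur for every $N$ allowed in Theorem \ref{main}. The sequences can be taken to concentrate and to satisfy \eqref{cpl} with $\sg=4\pi\al/\beta$. If $2\le 2N<1+\al$, then {\rm(B)} also occurs without concentration, with any prescribed $\lm_\ii>8\pi N$ and with \eqref{cpl} for $\sg=4\pi\al/\lm_\ii$.
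\end{theorem}

Thus the set of local masses is exactly
\begin{align*}
\cB_\al=\cM_\al&\cup\{8\pi N:\ N=1\text{ or }2\le N<1+\al\}\\
&\cup\{8\pi(1+\al-N):\ 0\le2N<1+\al\}.
\end{align*}
For the vortex model this has the following consequence. Concentration persists beyond the bound $\lm_\ii\le4\pi/|\sg|$ assumed in \cite{BCW1}, and quantization is restored precisely for $\sg\ge1$.

\begin{corollary}\label{cor}
For $\sg\ne0$, let $L_\sg$ be the set of values $\lm_\ii$ of the concentrating sequences which satisfy \eqref{eq}--\eqref{cpl}.
\begin{itemize}
\item[(i)] If $\sg<\frac12$, then $L_\sg$ is the closed interval with endpoints $8\pi$ and $\frac{8\pi}{1-2\sg}$. Also, $L_{1/2}=[8\pi,+\ii)$.
\item[(ii)] If $\frac12<\sg<1$, then $8\pi\N\cup[\frac{8\pi}{1-\sg},+\ii)\subset L_\sg\subset8\pi\N\cup(\frac{4\pi}{1-\sg},+\ii)$.
\item[(iii)] If $\sg\ge1$, then $L_\sg=8\pi\N$.
\end{itemize}
Blow up without concentration is possible if and only if $\sg>0$ and $\lm_\ii>\max\{8\pi,4\pi/\sg\}$.
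\end{corollary}

The boundary condition can be dropped as well, which gives the analogue of the Li--Shafrir theorem (\cite{ls}). Here $\N_0=\N\cup\{0\}$.

\begin{theorem}\label{noosc}
Under \eqref{eq}--\eqref{bu} alone, the set of possible values of $\beta$ is $\cB_\al+8\pi\N_0$.
\end{theorem}

It is natural to ask at this point whether the radial solutions account for all of $\cM_\al$. Lee, Lin, Tarantello and Yang conjectured that they do, namely that for $\al>1$ there is no solution with mass in $(4\pi(1+\al),\bar\rho_\al)$, see \cite[Remark 2.1]{llty}. This is false.

\begin{theorem}\label{conj}
For every integer $N\ge2$ there is $\eta_N>0$ such that, if $2N-1<\al<2N-1+\eta_N$, then \eqref{planar} has a solution with $4\pi(1+\al)<\beta<\bar\rho_\al$.
\end{theorem}

\begin{remark}
For $\al>1$ we do not determine the part of $\cM_\al$ below $\bar\rho_\al$, which lies in an interval of length at most $4\pi$. This is the only reason for the gap in Corollary \ref{cor}{\rm(ii)}. Also, our examples solve the local problem \eqref{eq} with suitably chosen $K_n$. We do not claim that they arise from the Dirichlet problem on a given domain.
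\end{remark}

The main point of the classification is that the circular mean of $v_n$ satisfies a differential inequality (Lemma \ref{neck}), which replaces the ``sup$+C$inf'' inequality for every $\al$. Several other tools are borrowed. The symmetrized Pohozaev identity is used in \cite{os}. The analysis at two scales and balancing conditions like \eqref{bal} appear in \cite{llty} for collapsing Dirac sources. The polygons in (D) are those of non simple blow up (\cite{KuLi,bt2}). The entire solutions are built by a finite dimensional reduction in the spirit of \cite{BP,dPKM,EGP,lly}.

\medskip
Section \ref{sec2} contains the proof of Theorem \ref{main} and of the inclusion in Theorem \ref{noosc}. Section \ref{sec3} deals with the profiles. In section \ref{sec4} we construct entire solutions and prove Theorem \ref{conj}, and in section \ref{sec5} we give the examples. The known results which we use, labelled (K1)--(K4), and the proof of a linear estimate are in the Appendix.

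\section{Blow up analysis: the four scenarios and their masses}\label{sec2}
We pass to subsequences without changing notation, and identify $\R^2$ with $\mathbb C$. Fix $r_0\le\frac14$ such that $K_n\ge c>0$ in $B_{2r_0}$. Put $M_n(r)=\int_{B_r}f_n$ and $c_n=\min_{\partial B_1}v_n$, and define a harmonic function $g_n$ by
\begin{equation}\label{green}
v_n(x)=c_n+g_n(x)-\frac1{2\pi}\int_{B_1}\log|x-y|\,f_n(y)\,dy .
\end{equation}
By \eqref{bu} and \eqref{osc}, $g_n$ is uniformly bounded on $\partial B_1$, hence in $B_1$. In particular $v_n=c_n+O(1)$ outside each $B_r$. Let $\xi\in C^1_c(B_{2r_0};\R^2)$. Inserting \eqref{green} in $\int{\rm div}(f_n\xi)=0$ and symmetrizing, we get
\begin{multline}\label{poh}
\int\Big({\rm div}\,\xi+\frac{2\al_n\,x\cdot\xi}{h_n^2}+\xi\cdot\nabla(g_n+\log K_n)\Big)f_n\\
=\frac1{4\pi}\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}f_n(x)f_n(y)\,dx\,dy.
\end{multline}

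\begin{lemma}[Analysis at one scale]\label{scale}
Let either $s_n=\e_n$ and $D=\R^2$, or $\e_n\ll s_n\ll1$ and $D=\R^2\setminus\{0\}$. Along a subsequence, $w_n=v_n[s_n]$ either converges in $C^2_{\rm loc}(D)$ to some $w$, or bubbles in $D$ at a set $Z=\{z_1,\dots,z_k\}$. In the second case $\nabla w_n$ is locally bounded in $D\setminus Z$. If $k\ge1$, there are $\mu_n\to0^+$ and $z_{n,j}\to z_j$ such that, on compact subsets of $D$,
\begin{equation}\label{li}
w_n(z)=2\log\mu_n-2\sum_j\log(\mu_n^2+|z-z_{n,j}|^2)+O(1).
\end{equation}
\begin{itemize}
\item[(i)] If $s_n=\e_n$, then $Z$ satisfies \eqref{bal}.
\item[(ii)] If $\e_n\ll s_n$, put $m=\lim_{r\to0}\lim_nM_n(rs_n)$ and $\gamma=\al-\frac m{4\pi}$. If $w_n\to w$, then $U=w+\frac m{2\pi}\log|z|$ solves $-\D U=|z|^{2\gamma}e^U$ in $\R^2$. If $k\ge1$, then $k=1+\gamma$ and $Z=\{z^k=a\}$ for some $a\ne0$. In both cases
\begin{equation}\label{cross}
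m<4\pi(1+\al)<8\pi(1+\al)-m=\lim_{R\to\ii}\lim_nM_n(Rs_n).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We have $-\D w_n=F_n:=s_n^2f_n(s_n\,\cdot)=V_ne^{w_n}$, where $V_n$ converges in $C^1_{\rm loc}(D)$ to $V=(1+|z|^2)^\al$ or $V=|z|^{2\al}$ respectively. So (K1) applies. By \eqref{green},
\begin{equation}\label{grad}
\nabla w_n(z)=s_n\nabla g_n(s_nz)-\frac1{2\pi}\int\frac{z-y}{|z-y|^2}F_n(y)\,dy,
\end{equation}
which is locally bounded in $D\setminus Z$. Hence (K2) applies at each $z_j$. Since $D\setminus Z$ is connected, the heights of the bubbles differ by $O(1)$, and \eqref{li} follows.

Suppose $k\ge1$, and set $m=0$ if $s_n=\e_n$. We use the rescaled identity \eqref{poh} with a field which is constant near $z_j$ and supported in a small neighborhood of $z_j$. The kernel is bounded, continuous at each pair of atoms of $\lim F_n$, and tends to zero at infinity. In the limit,
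$$\nabla\log V(z_j)-\frac m{2\pi}\frac{z_j}{|z_j|^2}=4\sum_{l\ne j}\frac{z_j-z_l}{|z_j-z_l|^2}.$$
This proves (i). In case (ii) it reads $\gamma/z_j=2\sum_{l\ne j}(z_j-z_l)^{-1}$. Multiplying by $z_j$ and summing gives $\gamma=k-1$. If $P=\prod_j(z-z_j)$, then $zP''-\gamma P'$ has $k$ zeros and degree less than $k$, so it vanishes and $P=z^k-a$.

If $w_n\to w$ in case (ii), then \eqref{grad} gives $\nabla U=-\frac1{2\pi}\int\frac{z-y}{|z-y|^2}Ve^w\,dy$. Thus $U$ solves the stated equation in $\R^2$ and is locally bounded from below. Integrability of $|z|^{2\gamma}e^U$ forces $\gamma>-1$, and by (K3) the mass is $8\pi(1+\gamma)$. In both cases, therefore, the limiting mass in $D$ is $8\pi(1+\gamma)>0$, which is \eqref{cross}.
\end{proof}

Let $\bar v_n(r)$ be the mean of $v_n$ on $\partial B_r$, and set
$$A_n(t)=\bar v_n(e^t)+2(1+\al_n)t+\log K_n(0),\qquad q_n(t)=\max_{|x|=e^t}|x|^2f_n(x).$$
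Then $A_n'(t)=2(1+\al_n)-\frac1{2\pi}M_n(e^t)$ is bounded, and $-A_n''(t)$ is the mean of $|x|^2f_n$ on $|x|=e^t$. By \eqref{green},
\begin{equation}\label{nonrad}
v_n(x)-\bar v_n(|x|)=g_n(x)-g_n(0)+\frac1{2\pi}\int L(x,y)f_n(y)\,dy,
\end{equation}
where $L(x,y)=\log\frac{\max\{|x|,|y|\}}{|x-y|}$. Let $|x|=e^t$. On the circle $|y|=e^\tau$, the kernel $L$ has mean zero and $|L|$ has mean at most $Ce^{-|t-\tau|}$. The last bound holds pointwise if $|t-\tau|\ge1$.

\begin{lemma}[Neck Lemma]\label{neck}
Let $\log\e_n\le a<b\le\log r_0$ and $q_n\le Q\le Q_0$ on $[a-1,b+1]$. Then for $|x|=e^t$, $t\in[a,b]$,
$$|v_n(x)-\bar v_n(|x|)|\le C,\qquad |x|^2f_n(x)\asymp e^{A_n(t)}\asymp-A_n''(t),$$
and $M_n(e^b)-M_n(e^a)\le C\sqrt Q$. The constants do not depend on $n,a,b,Q$.
\end{lemma}

\begin{proof}
The integral in \eqref{nonrad} is $O(Q_0+\lm_n)$, which gives the first two claims. As $A_n$ is concave, $[a,b]$ splits into at most two intervals $[a',b']$ on which $A_n'$ has constant sign. On each of them,
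$$|A_n'(a')-A_n'(b')|^2\le|A_n'(a')^2-A_n'(b')^2|\le C\int_{a'}^{b'}|A_n'|e^{A_n}\le CQ.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{scale} at the scale $\e_n$, and let $m_0=\lim_{R\to\ii}\lim_nM_n(R\e_n)$. Either $v_n$ has an $N$-core and $m_0=8\pi N$, or $v_n[\e_n]\to w$ and $w$ has mass $m_0$. In the latter case the mean of $w$ on $\partial B_r$ is at least $-C-\frac{m_0}{2\pi}\log r$ for $r\ge1$. Jensen's inequality and the finiteness of the mass then give
\begin{equation}\label{big}
m_0>4\pi(1+\al).
\end{equation}
Call a scale $s_n$, defined along a subsequence, \emph{active} if $\e_n\ll s_n\ll1$ and $\inf_nq_n(\log s_n)>0$. At an active scale $v_n[s_n]$ cannot bubble at the empty set, so \eqref{cross} holds.

\smallskip
CASE 1: there is no active scale. A diagonal argument gives
$$\lim_{R\to\ii}\limsup_n\ \sup\{q_n(t):R\e_n\le e^t\le1/R\}=0.$$
By Lemma \ref{neck}, $m_0=\beta>0$, and we are in case (A) or (B). In case (A), the behavior of $w$ at infinity will follow from \eqref{p1}, whose proof uses only \eqref{big}.

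\smallskip
CASE 2: there is an active scale $s_n$. Since $M_n$ is monotone, \eqref{cross} shows that every active scale along a further subsequence is comparable with $s_n$. As in Case 1, the annuli $R\e_n\le|x|\le s_n/R$ and $Rs_n\le|x|\le1/R$ carry no mass as $n\to\ii$ and then $R\to\ii$. Hence $m=m_0$ and $\beta=8\pi(1+\al)-m_0$. Now \eqref{cross} excludes \eqref{big}, so $m_0=8\pi N$. Lemma \ref{scale}(ii) gives (C) or, after multiplying $s_n$ by a constant, (D).

\smallskip
Finally, suppose that $c_n\ge-C$ along a subsequence. By \eqref{green} we have $\liminf_nv_n(x)\ge-C-\frac\beta{2\pi}\log|x|$ for $x\neq0$, and Fatou's lemma gives $\beta<4\pi(1+\al)$. This is possible only in case (B) with $2N<1+\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noosc}: the inclusion]
Now $g_n$ may be unbounded. The function $G_n(t)=\max_{|x|=e^t}g_n-g_n(0)$ is convex and nondecreasing. If $G_n(t)$ is bounded along a subsequence for some $t<0$, then by Harnack's inequality \eqref{osc} holds on a smaller circle, and Theorem \ref{main} applies. Otherwise $G_n(t_n)=1$ for some $t_n\to-\ii$. Harnack's inequality gives $G_n(t)\ge\frac12e^{t-t_n}$ for $t\ge t_n$, so by convexity
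\begin{equation}\label{steep}
G_n'(t)\to+\ii\quad\text{as }t-t_n\to+\ii,\ \text{ uniformly in }n.
\end{equation}
Put $r_n=\e_n$ if $e^{t_n}=O(\e_n)$, and $r_n=e^{t_n}$ if $\e_n\ll e^{t_n}$.

Let $s_n=r_n$ or $r_n\ll s_n\ll1$. We claim that $v_n[s_n]$ has no limit $w$ in $C^2_{\rm loc}(D)$. Otherwise, by \eqref{grad}, $g_n(s_n\cdot)-g_n(0)$ would converge to an entire harmonic function $g$ with $w\ge g-C\log|z|$ for $|z|\ge2$. Since $w$ has finite mass, the mean value inequality for $e^g$ gives $g\le C\log|z|$ at infinity. Thus $g\equiv0$, contradicting $G_n(t_n)=1$.

By (K1), the limiting mass in $D$ at such a scale is in $8\pi\N_0$, and it is positive if the scale is active. So along a subsequence there is a finite maximal family of mutually non comparable active scales $s_n\gg r_n$. Add $r_n$ and $1$ to this family, let $s_n'\ll s_n''$ be consecutive members, and put $[a,b]=[\log(Rs_n'),\log(s_n''/R)]$. On $[a-1,b+1]$, $q_n$ tends to zero as $n\to\ii$ and then $R\to\ii$. By \eqref{nonrad}, $\log q_n=A_n+G_n+O(1)$ on $[a,b]$. By \eqref{steep}, $(A_n+G_n)'\ge1$ there if $R$ is large. The mass of the corresponding annulus is therefore at most $2\pi\int_a^bq_n\le Cq_n(b)$, which vanishes in the limit.

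It follows that $\beta\in m+8\pi\N_0$, where $m=0$ if $r_n=\e_n$, and otherwise $m=\lim_{r\to0}\lim_nM_n(rr_n)$. If $m>0$, then $v_n[\eta r_n]$ satisfies \eqref{eq}--\eqref{osc} for a small fixed $\eta$, by \eqref{nonrad} and $G_n(t_n)=1$. Hence $m\in\cB_\al$. If $m=0$, we use $\beta>0$ and $8\pi\in\cB_\al$.
\end{proof}

\section{Blow up analysis: profile estimates in the whole range}\label{sec3}
If $v_n$ has an $N$-core with $N\ge1$, fix $R\ge1$ such that the core lies in $B_{R/4}$. With $\mu_n,z_{n,j}$ given by \eqref{li}, put
$$m_n=M_n(R\e_n)\to8\pi N,\qquad\Phi_n(x)=2\sum_{j=1}^N\log\frac{\e_n^2+|x|^2}{\e_n^2\mu_n^2+|x-\e_nz_{n,j}|^2}.$$
If $N=0$, or in case (A), put $R=1$, $m_n=0$ and $\Phi_n=0$. In case (D), let $\nu_n,y_{n,l}$ be the parameters in \eqref{li} at the scale $s_n$, and put
$$\Psi_n(x)=2\sum_{l=1}^{1+\al-2N}\log\frac{s_n^2+|x|^2}{s_n^2\nu_n^2+|x-s_ny_{n,l}|^2}.$$
In the other cases $\Psi_n=0$.

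\begin{theorem}[Profiles]\label{profile}
In the situation of Theorem \ref{main}, the following estimates hold uniformly in $B_1$. In case {\rm(A)}, and in case {\rm(B)} with $2N>1+\al$,
\begin{equation}\label{p1}
v_n=c_n-\frac{\lm_n}{2\pi}\log h_n+\Phi_n+O(1).
\end{equation}
In case {\rm(B)} with $2N<1+\al$,
\begin{equation}\label{p2}
v_n=c_n-\frac{m_n}{2\pi}\log h_n+\Phi_n+O(1).
\end{equation}
In case {\rm(B)} with $2N=1+\al$, there are $b_n\to0^+$ and $\varrho_n>0$ such that
\begin{equation}\label{p3}
v_n=2\log\frac{b_n}{(h_n/\varrho_n)^{b_n}+(\varrho_n/h_n)^{b_n}}-2(1+\al_n)\log h_n+\Phi_n+O(1).
\end{equation}
In cases {\rm(C)} and {\rm(D)},
\begin{equation}\label{p4}
v_n=c_n-\frac{m_n}{2\pi}\log h_n-\frac{\lm_n-m_n}{4\pi}\log(s_n^2+|x|^2)+\Phi_n+\Psi_n+O(1).
\end{equation}
Unless the core is empty, $v_n[\e_n]=2\log\mu_n+O(1)$ on $\partial B_R$, with $\mu_n=1$ in case {\rm(A)}. In cases {\rm(C)} and {\rm(D)}, $v_n[s_n]=2\log\nu_n+O(1)$ on $\partial B_4$, with $\nu_n=1$ in case {\rm(C)}.
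\end{theorem}

\begin{proof}
The last two assertions follow from Lemma \ref{scale}. We next observe that
\begin{equation}\label{reduce}
v_n(x)=\bar v_n(\max\{|x|,R\e_n\})+\Phi_n(x)+\Psi_n(x)+O(1).
\end{equation}
For $|x|\le R\e_n$, and for $s_n/4\le|x|\le4s_n$, this follows from Lemma \ref{scale} and $|A_n'|\le C$. At the remaining radii $\Phi_n$ and $\Psi_n$ are bounded, and there is no further active scale. So Lemma \ref{neck} applies if $|x|\le r_0$, while $v_n=c_n+O(1)$ if $|x|\ge r_0$. This proves \eqref{reduce}. It also shows that $A=A_n$ satisfies $A\le C$ and $0\le-A''\le Ce^A$ at those radii. It remains to estimate $A$ on $[T_1,0]$, where $T_1=\log(R\e_n)$.

\smallskip
CASE $\beta\ne4\pi(1+\al)$. Let $[a,b]$ be an interval on which these two bounds hold. If $A'\le-c<0$ on $[a,b]$, then $0\le A'(t)-A'(b)\le Ce^{-c(t-a)}$. So $A$ is affine with slope $A'(b)$, up to $O(1)$. In the same way, if $A'\ge c>0$, then $A$ is affine with slope $A'(a)$, up to $O(1)$. Intervals of bounded length contribute $O(1)$, and $A(0)=c_n+O(1)$.

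Let $T$ be a large constant. For \eqref{p1} we have $A'\le-c$ on $[T_1+T,0]$. For \eqref{p2} we have $A'\ge c$ on $[T_1,-T]$. For \eqref{p4}, by \eqref{cross}, we have $A'\ge c$ on $[T_1,\log s_n-T]$ and $A'\le-c$ on $[\log s_n+T,0]$. The three formulas follow, with $M_n(R\e_n)$ in place of $m_n$. If $N=0$, then $M_n(R\e_n)\le Ce^{A(T_1)}\le C(\e_n/s_n)^c$, so it can be replaced by $0$.

\smallskip
CASE $\beta=8\pi N=4\pi(1+\al)$. Put $T_2=\log r_0$ and $d(t)=\min\{t-T_1,T_2-t\}$. Since $v_n$ concentrates and has no active scale, $e^A$ and $A'$ tend to zero uniformly on $[T_1,T_2]$. Let $\omega(t)=\max_{|x|=e^t}|v_n-\bar v_n|$, which is bounded there. For $|x|=e^t$,
$$|x|^2f_n(x)=e^{A(t)}\big(1+O(\omega(t)+e^{-d(t)})\big).$$
Since $L$ has mean zero on circles, \eqref{nonrad} gives
$$\omega(t)\le Ce^{-d(t)}+o(1)\int_{T_1}^{T_2}e^{-|t-\tau|}\big(\omega(\tau)+e^{-d(\tau)}\big)\,d\tau .$$
So $X=\max e^{d/2}\omega$ satisfies $X\le C+o(1)X$, and therefore
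\begin{equation}\label{ode}
|A''+e^A|\le Ce^{A-d/2}\quad\text{on }[T_1,T_2].
\end{equation}
Extend $A$ from $[T_1,T_2]$ to a $C^1$ function on $\R$ by solving $A''=-e^A$ outside. Then $-A''\asymp e^A$ on $\R$, so $A$ has a maximum $A(t_0)=2\log b$. Integration gives $(A')^2\asymp b^2-e^A$, whence $b\to0$. The function $\tilde A(\tau)=A(t_0+\tau/b)-2\log b$ satisfies $\tilde A(0)=\tilde A'(0)=0$ and $-\tilde A''\asymp e^{\tilde A}$. Hence $\tilde A\le C-c|\tau|$ and $\int|\tau\tilde A''|\le C$. With $b_\pm=|A'(\pm\ii)|\asymp b$, we deduce that
\begin{equation}\label{tent}
A(t)=2\log b-b_\pm|t-t_0|+O(1)\quad\text{for }\pm(t-t_0)\ge0.
\end{equation}
Let $\ell=\min_i|T_i-t_0|$. We integrate the derivative of $\frac12(A')^2+e^A$, using \eqref{ode} and $|A'|\le Cb\le\frac14$:
$$|b_+^2-b_-^2|\le Cb\int_{T_1}^{T_2}e^{A-d/2}\le Cb\,(e^{A(T_1)}+e^{A(T_2)})\le Cb^3e^{-cb\ell}.$$
Thus $\ell|b_+-b_-|\le Cb$. On one side of $t_0$, the part of $[T_1,T_2]$ is empty or lies within distance $\ell$ of $t_0$. So \eqref{tent} holds on $[T_1,T_2]$ with a single slope $2b_n\in\{b_+,b_-\}$. This is \eqref{p3} with $\varrho_n=e^{t_0}$.
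\end{proof}

We return to the range of \cite[Theorem 3.3]{BCW1}, that is, \eqref{cpl} and $0<\al<1$. It is asked in \cite{BCW1} whether, and when, the exponent $\lm_n$ can be replaced by $\lm_\ii$. Put $\ell_n=\e_n$ in cases (A), (B), and $\ell_n=s_n$ in case (C). The profiles in \cite{BCW1} are normalized at the maximum. So, by Theorem \ref{profile}, the replacement is allowed exactly when
\begin{equation}\label{repl}
(\lm_n-\lm_\ii)\log\ell_n=O(1).
\end{equation}

\begin{proposition}\label{exponent}
Assume \eqref{eq}--\eqref{cpl} and $0<\al<1$. In case {\rm(B)}, \eqref{repl} holds if and only if $\mu_n^2\log\mu_n\log\e_n=O(1)$. In case {\rm(C)}, it holds if and only if $(\e_n/s_n)^2\log s_n=O(1)$.
\end{proposition}

In Remark \ref{fail} we show that \eqref{repl} can fail in each of the three cases.

\begin{proof}
By Theorem \ref{profile}, $|x|^2f_n\le C(\ell_n/|x|)^c$ for $|x|\ge R\ell_n$. Hence $\int|x|f_n=O(\ell_n^\kappa)$ for some $\kappa>0$. Taking $\xi=x$ near the origin in \eqref{poh}, we find
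\begin{equation}\label{dil}
\lm_n(\lm_n-8\pi)=8\pi\al_n\int|x|^2h_n^{-2}f_n+O(\ell_n^\kappa).
\end{equation}
In case (B), $F_n=\e_n^2f_n(\e_n\cdot)$ is comparable with $\mu_n^2(\mu_n^2+|z-z_{n,1}|^2)^{-2}$ in $B_R$, and has mass $O(\mu_n^2)$ outside. Taking $\xi$ constant near the origin gives $\int\frac z{1+|z|^2}F_n=O(\e_n)$, so $|z_{n,1}|\le C(\mu_n+\e_n)$. The integral in \eqref{dil} is comparable with $|z_{n,1}|^2+\mu_n^2|\log\mu_n|$, and the first claim follows.

In case (C) we have $8\pi(1+\al_n)-\lm_n=(1-2\sg)(\lm_\ii-\lm_n)$ and $\sg<\frac12$. So \eqref{dil} becomes
$$(1-2\sg)\lm_n(\lm_\ii-\lm_n)=8\pi\al_n\int\e_n^2h_n^{-2}f_n+O(s_n^\kappa).$$
By \eqref{p4} and $\al>0$, the last integral is comparable with $(\e_n/s_n)^2$.
\end{proof}

\section{The planar problem: solutions with a polygonal core}\label{sec4}
Fix $N\ge1$ and $\al\notin\N$ such that $b:=1+\al-2N>0$. Let $r\in[r_*/2,2r_*]$, so that $r=0$ if $N=1$. Put $z_j=re^{2\pi ij/N}$ for $0\le j<N$, and $\rho=(1+|z|^2)^{1/2}$. For small $t>0$ define
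$$W=\log(8b^2t^2)-2\sum_j\log(\mu^2+|z-z_j|^2)-2\log(1+t^2\rho^{2b}),$$
where $\mu^2=b^2t^2(1+r^2)^\al\prod_{j\ne0}|z_0-z_j|^{-4}\asymp t^2$. The outer bubble of $W$ has radius $S=t^{-1/b}$.

\begin{proposition}\label{glue}
For small $t$ and a suitable $r=r(t)$, problem \eqref{planar} has a solution $w_t=W+\phi$ such that, as $t\to0$, $|\phi(z)|\le o(1)\log(e+|z|/S)$ uniformly in $\R^2$. The mass of $w_t$ tends to $8\pi(1+\al-N)$.
\end{proposition}

\begin{proof}
All estimates are uniform in $r$. Put $F=\rho^{2\al}e^W$, $E=\D W+F$ and $d=\mu+\min_j|z-z_j|$.

\smallskip
STEP 1: the error. Let $F_0=8\mu^2(\mu^2+|z-z_0|^2)^{-2}$. In a disk of fixed radius about $z_0$,
\begin{equation}\label{near}
F=F_0\big(1+a(r){\rm Re}(z-z_0)+O(d^2)\big),\qquad E=F-F_0+O(t^2).
\end{equation}
Here $a=0$ if $N=1$. Otherwise $a(r)=\frac{2\al r}{1+r^2}-\frac{2(N-1)}r$, which has the sign of $r-r_*$. With $p=t^2\rho^{2b}$ we have
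$$2\D\log(1+p)=\frac{8b^2p|z|^2}{\rho^4(1+p)^2}+\frac{8bp}{\rho^4(1+p)},$$
while $F=\frac{8b^2p}{\rho^2(1+p)^2}(1+O(\rho^{-1}))$ for $d\ge1$. Consequently
\begin{equation}\label{bounds}
\begin{aligned}
d^2F&\le C\mu^2d^{-2},& d^2|E|&\le Ct^2d^{-1}&&\text{if }d\le1,\\
d^2F&\le C\min\{\tfrac dS,\tfrac Sd\}^{2b},\quad& d^2|E|&\le Cd^{-1}\min\{\tfrac dS,1\}^{2b}&&\text{if }d\ge1.
\end{aligned}
\end{equation}
Fix $\delta$ with $\frac{(b-1)^+}{b+1}<\delta<\frac b{b+1}$. Put $\kappa=\min\{b,1\}$, $\omega=(\min\{d,S\}/\mu)^\delta$ and
$$\|\phi\|=\sup_{\R^2}\frac{|\phi|}{\omega\log(e+d/S)},\qquad\|g\|_*=\sup_{\R^2}\frac{d^2(1+d/S)^\kappa|g|}{\omega}.$$
By \eqref{bounds} and the two inequalities for $\delta$,
\begin{equation}\label{small}
\|E\|_*\le C\big(t+S^{-1}(\mu/S)^\delta\big)\le Ct,\qquad t\sup\omega\to0.
\end{equation}

STEP 2: the projected problem. We work with continuous functions which are invariant under the dihedral group of the polygon, or radial if $N=1$. Fix $0\le\zeta\in C_c^\ii((0,1))$, $\zeta\not\equiv0$, and set
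$$Tg(z)=\frac1{2\pi}\int\log\frac{|z_0-y|}{|z-y|}\,g(y)\,dy,\qquad Y=\sum_j\zeta\Big(\frac{|z-z_j|}\mu\Big)\frac{z_j\cdot(z-z_j)}{r\mu^3}.$$
We prove in section \ref{app2} that, for small $t$ and $\|g\|_*<\ii$, the problem
\begin{equation}\label{lin}
\phi=T(F\phi+g+cY),\qquad\partial_1\phi(z_0)=0
\end{equation}
has a unique solution $(\phi,c)$ with $\|\phi\|<\ii$, $c\in\R$, and that
\begin{equation}\label{linest}
\|\phi\|+|c|\le C\|g\|_* .
\end{equation}
If $N=1$, the term $cY$ and the constraint are omitted.

Let $\mathcal N(\phi)=F(e^\phi-1-\phi)$. On a ball $\|\phi\|\le C_1t$ we have $|\phi|\le o(1)\log(e+d/S)$, by \eqref{small}. Since $d^2F\le C(1+d/S)^{-2b}$ and $\kappa<2b$, we get $\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_*\le o(1)\|\phi_1-\phi_2\|$ on that ball. For large $C_1$, the contraction principle gives a solution of \eqref{lin} with $g=E+\mathcal N(\phi)$ and $\|\phi\|\le C_1t$. For fixed $t$, the norms for different $r$ are equivalent and the data are continuous in $r$, so $(\phi,c)$ is continuous in $r$. By construction,
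$$-\D(W+\phi)=\rho^{2\al}e^{W+\phi}+cY.$$

STEP 3: the choice of $r$, for $N\ge2$. Put $y=(z-z_0)/\mu$ and $J=y_1/(1+|y|^2)$, so that $\D J+F_0J=0$. Let $\chi$ be a cutoff, equal to $1$ near $z_0$ and supported in the disk where \eqref{near} holds. We test
$$-\D\phi-F_0\phi=E+(F-F_0)\phi+\mathcal N(\phi)+cY$$
with $\chi J$, using $|\phi|\le Ct(1+|y|)^\delta$. The left hand side involves only the support of $\nabla\chi$, and gives $O(t\mu^{1-\delta})$. The terms $(F-F_0)\phi$ and $\mathcal N(\phi)$ give $O(t^2)$. By \eqref{near},
$$\int E\chi J=\mu a(r)\int_{\R^2}\frac{8y_1^2\,dy}{(1+|y|^2)^3}+O(t^2)=2\pi\mu a(r)+O(t^2).$$
Therefore $c\int\zeta(|y|)y_1J\,dy=-2\pi\mu(a(r)+o(1))$. So $c$ has opposite signs at $r_*/2$ and $2r_*$, and vanishes for some $r$.

For this $r$, $w_t=W+\phi$ solves the equation in \eqref{planar}. It has the required behavior at infinity, because $\phi$ is the potential of a function which is $O(|z|^{-2-\kappa})$. Its mass $\int Fe^\phi$ tends to $8\pi N+8\pi b=8\pi(1+\al-N)$.
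\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
As $\al\downarrow2N-1$ we have $8\pi(1+\al-N)\to8\pi N$. In view of Proposition \ref{glue} and \eqref{range}, it is enough to show that $\liminf_{\al\downarrow2N-1}\bar\rho_\al>8\pi N$.

If not, there are radial solutions $w_n$ with exponents $\al_n\to\al=2N-1$ and masses tending to $8\pi N$. Put $v_n=w_n(\cdot/\e_n)-2(1+\al_n)\log\e_n$. If $\e_n\to0$ fast enough, then $v_n$ satisfies \eqref{eq}--\eqref{osc} with $\beta=8\pi N=4\pi(1+\al)$. In cases (A), (C) and (D) one has $\beta>4\pi(1+\al)$. So $v_n$ has a core of $N\ge2$ distinct points, which is impossible for radial functions.
\end{proof}

\section{Examples: each scenario occurs}\label{sec5}
The first lemma adjusts the total mass, so that \eqref{cpl} holds exactly. Fix $0\le\chi\in C_c^\ii(B_1\setminus\overline B_{1/2})$, $\chi\not\equiv0$.

\begin{lemma}\label{adjust}
Let $u_n$ satisfy \eqref{eq}--\eqref{osc} with $K_n\equiv1$ and density $f_n$, and let $0\le\tilde\lm_n-\int f_n\le C\int\chi f_n$. Along a subsequence, there is $v_n=u_n+O(1)$ which satisfies \eqref{eq}--\eqref{osc}, has total mass $\tilde\lm_n$, and has the same blow up limits and local mass as $u_n$.
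\end{lemma}

\begin{proof}
Choose $0\le\tau_n\le C$ with $\int(1+\tau_n\chi)f_n=\tilde\lm_n$. Solve $-\D\phi_n=\tau_n\chi f_n$ with $\phi_n=0$ on $\partial B_1$. Then $\phi_n$ is precompact in $C^1(\overline B_1)$. Take $v_n=u_n+\phi_n$ and $K_n=(1+\tau_n\chi)e^{-\phi_n}$. The density is unchanged in $B_{1/2}$, and $v_n[s_n]-u_n[s_n]\to0$ locally uniformly whenever $s_n\to0$.
\end{proof}

\begin{lemma}\label{cluster}
Fix $\e>0$ and distinct points $p_1,\dots,p_J\in B_{1/2}$. Put $\sg=\frac\al{2J}$ and
$$a_j=\frac{2\al p_j}{\e^2+|p_j|^2}-4\sum_{l\ne j}\frac{p_j-p_l}{|p_j-p_l|^2}.$$
For small $t$ there are solutions of $-\D v=f=(\e^2+|x|^2)^{\al'}e^{-\phi}e^v$ in $B_1$ with $\al'=\frac\sg{4\pi}\int f$. As $t\to0$, they bubble in $\overline B_1$ at $\{p_j\}$, $\al'\to\al$, the oscillation of $v$ on $\partial B_1$ is at most $C_0J$, and $\|\phi\|_{C^1(\overline B_1)}\le C_0\sum_j|a_j|+o(1)$. Here $C_0$ is an absolute constant.
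\end{lemma}

\begin{proof}
For $|\al'-\al|\le1$ put $r_j=|x-p_j|$ and
$$W=\log(8t^2)-2\sum_j\log(\mu_j^2+r_j^2),\qquad\mu_j^2=t^2(\e^2+|p_j|^2)^{\al'}\prod_{l\ne j}|p_j-p_l|^{-4}.$$
Let $f=(\e^2+|x|^2)^{\al'}e^W$. Then $\int_{B_1}f\to8\pi J$ uniformly in $\al'$. The intermediate value theorem gives $\al'=\al+o(1)$ with $\al'=\frac\sg{4\pi}\int f$. By Taylor expansion at the points $p_j$, the function $E=f+\D W$ satisfies
\begin{equation}\label{err}
|E|\le\sum_j(|a_j|+o(1))\frac{8\mu_j^2r_j}{(\mu_j^2+r_j^2)^2}+E',\qquad\|E'\|_{L^3(B_1)}\to0.
\end{equation}
Let $\phi=-\frac1{2\pi}\int_{B_1}\log|\cdot-y|E(y)\,dy$ and $v=W+\phi$, so that $-\D v=f$. As $E\to0$ in $L^{3/2}$, we have $\phi\to0$ uniformly. By scaling, the convolution of $|x|^{-1}$ with $\mu^2|x|(\mu^2+|x|^2)^{-2}$ is bounded independently of $\mu$. This gives the bound for $\nabla\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
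CASE (A). Let $u_n=w(\cdot/\e_n)-2(1+\al)\log\e_n$ and $\kappa=\frac\beta{2\pi}-2-2\al>0$. Both $\beta-\int_{B_1}f_n$ and $\int\chi f_n$ are comparable with $\e_n^\kappa$. Apply Lemma \ref{adjust} with $\tilde\lm_n=\beta$.

\smallskip
CASE (B), with concentration. Apply Lemma \ref{cluster} with $p_j=\e_nz_j$, where $\{z_j\}$ solves \eqref{bal}, so that $a_j=0$. For each $n$ choose $t$ small enough.

\smallskip
CASE (D). Let $\{z_j\}$ be the regular $N$-gon solving \eqref{bal}, and let $k=1+\al-2N$. If $k\ge2$, take the points $\e z_j$ and $y_l=se^{2\pi il/k}$. Keep $s$ fixed and let $\e\to0$. At the inner points $a_j\to4s^{-2}\sum_ly_l=0$. At $y_l$ the limit is $(2\al-4N-2(k-1))s^{-2}y_l=0$. So we can choose $s_n\to0$, then $\e_n\ll s_n$, then $t$, in such a way that $K_n\to1$ in $C^1$.

If $k=1$, then $\al=2N$. For this $\al$, system \eqref{bal} with $N+1$ points describes the critical points of
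$$\sum_{j<l}\log\frac{|z_j-z_l|^2}{(1+|z_j|^2)(1+|z_l|^2)}.$$
This function is invariant under the rotations of the Riemann sphere. The $N$-gon together with $\ii$ is a critical point: at the finite points by \eqref{bal}, and at $\ii$ by symmetry. Small rotations give solutions $\{z_{n,j}\}$ of \eqref{bal} in which $N$ points converge to the polygon and $z_{n,N+1}\to\ii$. Choose $\e_n$ with $s_n=\e_n|z_{n,N+1}|\to0$, and apply Lemma \ref{cluster} to the points $\e_nz_{n,j}$.

\smallskip
CASE (C), and CASE (B) without concentration. Suppose first that $\al\notin\N$. Put $b=1+\al-2N$ and fix $\Lambda>0$. If $N\ge1$, let $u=w_t(\cdot/\e)-2(1+\al)\log\e$, with $w_t$ from Proposition \ref{glue} and $t^2=\Lambda\e^{2b}$. As $\e\to0$, uniformly in $\overline B_1$,
$$u=\log\frac{8b^2\Lambda}{(1+\Lambda|x|^{2b})^2}-2\sum_j\log(\e^2\mu^2+|x-\e z_j|^2)+o(1).$$
If $N=0$, the same holds for the radial solution with $K\equiv1$ and $u(0)=\log(8b^2\Lambda)$, by continuous dependence in the radial integral equation. The mass in $B_1$ tends to $8\pi(1+\al-N)-\frac{8\pi b}{1+\Lambda}$.

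For general $\al$, take $\Lambda_n\to\ii$, then $\al_n\notin\N$ with $|\al_n-\al|\le\Lambda_n^{-2}$, then $\e_n$ small enough. The resulting sequence is of type (C), with $s_n=\Lambda_n^{-1/(2b)}$. Both $\frac{4\pi\al_n}\sg-\int f_n$ and $\int\chi f_n$ are comparable with $\Lambda_n^{-1}$, so Lemma \ref{adjust} gives \eqref{cpl}. If $N\ge1$ and $\Lambda$ is kept fixed, we obtain instead a sequence of type (B) which does not concentrate. Given $\lm_\ii>8\pi N$, choose $\Lambda$ so small that its limiting total mass is less than $\lm_\ii$, and apply Lemma \ref{adjust} with $\tilde\lm_n=4\pi\al_n/\sg$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{main} and \ref{sharp}, $\lm\in L_\sg$ if and only if $\lm\in\cB_\al$ for $\al=\frac{\sg\lm}{4\pi}$. By \eqref{range} and the definition of $\cB_\al$, such a $\lm$ lies between $8\pi$ and $8\pi(1+\al)=8\pi+2\sg\lm$. This gives the bounds in (i). The endpoints are attained in (B) with $N=1$ and in (C) with $N=0$. The interior points belong to $\cM_\al$ by section \ref{app1}, because $\lm\ge2\sg\lm=8\pi\al$.

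If $\sg\ge\frac12$, every $8\pi N$ is attained in (B), since $N<1+2\sg N$. The other cases require $\lm>4\pi(1+\al)=4\pi+\sg\lm$. If $\frac12<\sg<1$ and $\lm\ge\frac{8\pi}{1-\sg}$, then $\al>1$ and $4\pi(2+\al)\le\lm<8\pi(1+\al)$, so $\lm\in\cM_\al$. This proves (ii) and (iii). Failure of concentration requires $\al>1$ and $\lm_\ii>\beta\ge8\pi$. Theorem \ref{sharp} with $N=1$ gives the converse.
\end{proof}

\begin{remark}\label{fail}
Let $0<\sg<\frac12$ and $\lm_\ii\in L_\sg$ with $\lm_\ii<4\pi/\sg$. Choose $\lm_n\to\lm_\ii$ in the interior of $L_\sg$, with $\lm_n\ne\lm_\ii$. Apply the construction of Case {\rm(A)} to the radial solution with mass $\lm_n$ and exponent $\sg\lm_n/4\pi$. As $\e\to0$, the constant $\tau$ of Lemma \ref{adjust} tends to $\int_{|x|>1}|x|^{-2-\kappa}/\int\chi|x|^{-2-\kappa}$, which is bounded in $n$. So $\e_n$ can be taken arbitrarily small, and then \eqref{repl} fails. Hence, for every admissible $\lm_\ii$, the exponent $\lm_n$ cannot in general be replaced by $\lm_\ii$.
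\end{remark}

\begin{proof}[Proof of Theorem \ref{noosc}: each value is attained]
It is enough to add $J$ bubbles to the concentrating examples $v_n$ of type (A), of type (C), and of type (B) with $N=1$. These can be taken with $|x|^Mf_n\to0$ uniformly, for some $M$. In case (A) this is clear, in case (B) we take $t$ small, and in case (C) we use $\mu\ge c\,\e^b$.

Fix distinct points $p_1,\dots,p_J\in B_{1/2}\setminus\{0\}$, and put $r_j=|x-p_j|$. Near these points $e^{-c_n}f_n\to Q>0$ in $C^1$, along a subsequence. By Hermite interpolation there is a harmonic polynomial $P$ such that $\Gamma=P-2\sum_j\log r_j^2$ is $O(|x|^M)$ at the origin and $r_j^4Qe^\Gamma$ is stationary at $p_j$. Let $8\mu_j^2=(r_j^4f_ne^\Gamma)(p_j)\to0$. Define $\Gamma_n$ by replacing $r_j^2$ with $r_j^2+\mu_j^2\chi_j$ in $\Gamma$, where $\chi_j$ is a cutoff with small support, equal to $1$ near $p_j$.

Then $E=f_ne^{\Gamma_n}+\D(v_n+\Gamma_n)$ equals $f_n(e^\Gamma-1)=o(1)$ near the origin, and satisfies \eqref{err} with any positive number in place of $|a_j|$. So its potential $\phi_n$ tends to zero in $C^1$. The function $v_n+\Gamma_n+\phi_n$ solves \eqref{eq} with coefficient $K_ne^{-\phi_n}$. It tends to $-\ii$ away from $0,p_1,\dots,p_J$, and its density tends to $\beta\delta_0+8\pi\sum_j\delta_{p_j}$. We conclude by letting $p_j\to0$ along a diagonal sequence.
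\end{proof}

\section{Appendix}
\subsection{Known results, and the masses of problem \eqref{planar}}\label{app1}\hfill

\noindent(K1) (\cite{bm,ls}) Let $-\D w_n=V_ne^{w_n}$ on an exhaustion of a connected open set $D$, with $V_n\to V>0$ in $C^1_{\rm loc}(D)$ and $\int V_ne^{w_n}\le C$. Along a subsequence, either $w_n$ converges in $C^2_{\rm loc}(D)$, or the following holds for a finite, possibly empty, set $Z$: $w_n\to-\ii$ locally uniformly in $D\setminus Z$, and $V_ne^{w_n}\rightharpoonup\sum_{z\in Z}8\pi k_z\delta_z$ with $k_z\in\N$.

\smallskip
\noindent(K2) (\cite{yy}) Suppose moreover that $w_n$ has bounded oscillation on the boundary of a small disk about $z\in Z$. Then $k_z=1$ and, in that disk, $w_n=2\log\mu_n-2\log(\mu_n^2+|\cdot-z_n|^2)+O(1)$. Here $w_n(z_n)=-2\log\mu_n$ is the maximum of $w_n$ in the disk.

\smallskip
\noindent(K3) (\cite{pt}) If $\gamma>-1$, every solution of $-\D U=|z|^{2\gamma}e^U$ in $\R^2$ with finite mass has mass $8\pi(1+\gamma)$. Distributional solutions are continuous by \cite{bm}.

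\smallskip
\noindent(K4) (\cite{Lin}, \cite[Proposition 2.1]{llty}) If $-1<\al\le1$ and $\al\neq0$, then $\cM_\al$ is the open interval with endpoints $8\pi$ and $8\pi(1+\al)$. If $\al>1$, there is $\bar\rho_\al\in(4\pi(1+\al),8\pi\al)$ such that a radial solution with mass $\beta$ exists if and only if $\bar\rho_\al\le\beta<8\pi(1+\al)$.

\smallskip
The solution $w=\log(4(2+\al))-(2+\al)\log(1+|z|^2)$ shows that $\bar\rho_\al\le4\pi(2+\al)$. For any solution of \eqref{planar}, the Pohozaev identity reads $\beta(\beta-8\pi)=8\pi\al\int|z|^2(1+|z|^2)^{\al-1}e^w$. Together with the finiteness of the mass, it shows that
\begin{equation}\label{range}
\beta>4\pi(1+\al)\quad\text{and}\quad\beta\text{ lies strictly between }8\pi\text{ and }8\pi(1+\al).
\end{equation}

For completeness we check that $\cM_\al=(0,8\pi)$ if $\al\le-1$. Let $\beta(a)$ be the mass of the radial solution with $w(0)=a$. If its mass in $B_r$ is $m$, then $w\le a-\frac m{2\pi}\log\frac{|z|}r$ outside $B_r$. Since $(1+|z|^2)^\al\le|z|^{-2}$, it follows that $\beta(a)$ is continuous and that $\beta(a)\le m+4\pi^2e^a/m$. Taking $m=\beta(a)/2$, we see that $\beta(a)\to0$ as $a\to-\ii$. As $a\to+\ii$, rescaling and Fatou's lemma give $\liminf\beta(a)\ge8\pi$.

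\subsection{Proof of the linear estimate \eqref{linest}}\label{app2}
For fixed $t$ the operator $\phi\mapsto T(F\phi)$ is compact, because $F=O(|z|^{-2-2b})$. So \eqref{lin} is a Fredholm problem of index zero, and it is enough to prove \eqref{linest} as an a priori estimate. We use the following fact, which is checked by separation of variables. If $\psi$ is bounded near the origin and
\begin{equation}\label{kernel}
-\D\psi=\frac{8\theta^2|y|^{2\theta-2}}{(1+|y|^{2\theta})^2}\,\psi\quad\text{in }\R^2\setminus\{0\},\qquad\theta>0,
\end{equation}
then its Fourier coefficients of order $k\ge0$ are multiples of $|y|^k\big(k+\theta\frac{1-|y|^{2\theta}}{1+|y|^{2\theta}}\big)$.

We first show that $[\phi]+|c|\le C\|g\|_*$, where $[\phi]=\sup(\mu/d)^\delta|\phi|$. The supremum is attained, since $\phi$ grows at most logarithmically. Suppose on the contrary that $[\phi]+|c|=1$ and $\|g\|_*\to0$ along a sequence $t\to0$.

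The functions $\phi(z_0+\mu y)$ converge in $C^1_{\rm loc}$ to a solution of
$$-\D\psi=\frac{8\psi}{(1+|y|^2)^2}+c_\ii\zeta(|y|)y_1,\qquad|\psi|\le(1+|y|)^\delta .$$
By \eqref{lin} and the symmetry, $\psi(0)=0$ and $\nabla\psi(0)=0$. Testing with $y_1/(1+|y|^2)$, which is allowed as $\delta<1$, gives $c_\ii=0$. By \eqref{kernel} with $\theta=1$, the modes $k\ge2$ vanish because of the growth bound, and the modes $k=0,1$ because of the conditions at the origin. So $\psi=0$.

Therefore $[\phi]\to1$, and the supremum is attained at a point where $d=d_t\gg\mu$. By symmetry, we may assume that $z_0$ is the vertex nearest to that point. The functions $(\mu/d_t)^\delta\phi(z_0+d_ty)$ converge, away from the limit $Z_\ii$ of the rescaled vertices, to some $\psi\not\equiv0$ with $|\psi|\le{\rm dist}(\cdot,Z_\ii)^\delta$. There are two possibilities.

If $d_t/S$ tends to $0$ or to $\ii$, then $\psi$ is harmonic by \eqref{bounds}. Its singularities are removable, it grows sublinearly and it vanishes on $Z_\ii$. So $\psi=0$.

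If $d_t\asymp S$, then $Z_\ii=\{0\}$ and a dilation of $\psi$ solves \eqref{kernel} with $\theta=b$. The mode $k=0$ vanishes since $\psi\to0$ at the origin. The modes $k\ge1$ vanish since $k\ne b$ and $\delta<1$. Again $\psi=0$.

This contradiction proves the claim, and hence \eqref{linest} in the region $d\le3S$. Finally, put $\psi(y)=(\mu/S)^\delta\phi(Sy)$. It is $O(\|g\|_*)$ in $C^1(\overline B_2\setminus B_1)$ and grows at most logarithmically. Since $2b-\delta\ge\kappa$, it satisfies $|\D\psi|\le C\|g\|_*|y|^{-2-\kappa}$ for $|y|\ge1$. Multiply $\psi$ by a cutoff which vanishes in $B_1$ and equals $1$ outside $B_2$. By Liouville's theorem the product is, up to a constant, the logarithmic potential of its Laplacian. Thus $|\psi|\le C\|g\|_*\log(e+|y|)$ for $|y|\ge2$, which completes the proof of \eqref{linest}. \qed

\end{document}
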